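\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Problem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\title{A Short Proof of Tseng's Theorem on Hypersurfaces Containing a Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tseng proved that, for $k\geq r$ and a large range of degrees, the $k$-tuples of hypersurfaces in $\PP^r$ through a common line form the unique largest component of the locus of tuples with positive dimensional intersection. We give a short, self-contained proof of this theorem, including his bound on the gap to the other components, in every characteristic. All conditions are counted along a single subvariety. This removes the Hilbert schemes and the recursion on the number of hypersurfaces, and two one-line inequalities replace the combinatorial induction on the degrees.
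\end{abstract}

\maketitle

\section{Introduction}
When $k\geq r$, the intersection of $k$ general hypersurfaces in $\PP^r$ is finite or empty. The tuples whose intersection contains a curve form a closed locus, which usually has many components. This paper gives a short proof of Tseng's description of the largest one.

\subsection{Problem statement}
Let $K$ be an algebraically closed field of any characteristic, and let $W_e$ be the space of forms of degree $e$ in $K[x_0,\ldots,x_r]$. Fix $k\geq r\geq 1$ and degrees $2\leq d_1\leq\cdots\leq d_k$. Inside $W=W_{d_1}\times\cdots\times W_{d_k}$, consider the closed subsets
\begin{align*}
Z&=\{(F_1,\ldots,F_k):\ \dim V(F_1,\ldots,F_k)\geq 1\},\\
L&=\{(F_1,\ldots,F_k):\ V(F_1,\ldots,F_k)\text{ contains a line}\}.
\end{align*}

\begin{Pro}
For which degrees is $L$ the unique component of $Z$ of maximal dimension?
\end{Pro}

The degrees cannot be too unbalanced. If $k=r\geq 2$, the tuples with $F_1=0$ lie in $Z$ and have codimension $\binom{r+d_1}{r}$, while the codimension of $L$ grows with $d_r$.

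\subsection{Results and an application}
We prove the following statement. For $k=r$, its first assertion is the main theorem of \cite{Tseng}. The rest is the stronger form established there.

\begin{Thm}[{Tseng \cite[Theorems 1.3 and 4.5]{Tseng}}]
\label{main}
Suppose $d_j\leq d_1+(j-1)\binom{d_1}{2}$ for all $j$. Then $L$ is the unique component of $Z$ of maximal dimension, and
\begin{align*}
\codim Z=\codim L=\sum_{j=1}^{k}(d_j+1)-2(r-1).
\end{align*}
Every other irreducible component $Y$ of $Z$ satisfies
\begin{align*}
\codim Y-\codim L\geq
\begin{cases}
r-1&\text{if }k=r,\\
r-1+(d_1-2)(r-2)+d_1(k-r)&\text{if }k>r.
\end{cases}
\end{align*}
\end{Thm}

The proof occupies Sections \ref{general} and \ref{curve} and assumes only basic algebraic geometry. As an application of the method, Section \ref{app} reaches the same conclusion for some sequences of degrees that grow faster than linearly.

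\subsection{Previous work}
\subsubsection{The original proof}
Tseng sorts tuples by the linear span of a curve in their zero locus. He then removes one form at a time, in a recursion over constructible subsets of Hilbert schemes \cite[Section 3]{Tseng}. The resulting bound is a minimum, over sets of indices, of sums of Hilbert functions of varieties of different dimensions \cite[Theorem 4.4]{Tseng}. To compare it with $\codim L$, he reduces to equal degrees by an induction with three cases, which lowers the degrees while following a minimizing set of indices \cite[Lemma 4.8]{Tseng}.

We keep two of his ingredients: the linear span, and the classical lower bound for the Hilbert function of a nondegenerate variety. We do not need the Hilbert schemes, the recursion, the minimizing sets or the induction on degrees. Our intermediate estimate is coarser than his, but it can be summed directly and it gives the same final bound.

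\subsubsection{Related arguments}
A later note of Tseng \cite{Note} treats, in all degrees, the components on which $F_1,\ldots,F_{k-1}$ generically cut out only a curve. It relies on the recursion of \cite{Tseng} and does not address the remaining components. In our notation this is the case $i=k$, and the idea of inequality \eqref{early} below appears there.

Recovering a subvariety from its span and a few of the given forms is Pukhlikov's method of \emph{good sequences and associated subvarieties} \cite[Section 3]{Puk}; see also \cite{EP}. Lemma \ref{count} is that method, written in terms of transcendence degree. He applies it at the first form that fails to extend a regular sequence, which is also our choice when $k=r$. What we add is the choice of index for all $k\geq r$ and, above all, inequality \eqref{late}, which shows that this one subvariety is enough in the whole range of Theorem \ref{main}.

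\subsection{Proof idea}
Intersect the hypersurfaces in order. Stop at the first index $i$ where the intersection has dimension greater than $k-i$, so that the remaining forms can no longer make it finite. Then $F_i$ vanishes on a component $X$ of $V(F_1,\ldots,F_{i-1})$ of dimension $m=k+1-i$. If $X$ spans a $b$-plane, it is determined, up to finitely many choices, by that plane and $b-m$ of the earlier forms. Each of the other forms $F_j$ with $j\leq i$ satisfies $h_X(d_j)$ linear conditions, where $h_X$ is the Hilbert function, and
\begin{align*}
h_X(e)\geq 1+be+\binom{e}{2}\sum_{t=1}^{m-1}(b-t).
\end{align*}

A line imposes conditions on all $k$ forms, whereas this count skips two groups of them. The $b-m$ forms that determine $X$ have degree at most $d_i$, and the linear term makes up for them. The $m-1$ forms after $F_i$ are matched one for one with the $m-1$ quadratic terms. This is the source of the slope $\binom{d_1}{2}$.

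\section{Example}
\label{example}
We first run the argument informally for a quadric, a cubic and a quartic in $\PP^3$. Here $\codim L=3+4+5-4=8$. A tuple in $Z\setminus L$ falls into one of three cases.

\subsection{Stopping at the quadric}
Here $F_1=0$ and $X=\PP^3$. This is $10$ conditions.

\subsection{Stopping at the cubic}
Here $F_2$ vanishes on a component $X$ of the surface $V(F_1)$. If $X$ is a plane, it moves with $3$ parameters and we count $6+10-3=13$ conditions. Otherwise $X$ is the quadric $V(F_1)$, which imposes $16$ conditions on $F_2$.

\subsection{Stopping at the quartic}
Here $F_3$ vanishes on a component $X$ of the curve $V(F_1,F_2)$, and $X$ is not a line. If $X$ spans $\PP^3$, it imposes at least $13$ conditions on $F_3$. If it spans a plane, that plane and one of $F_1,F_2$ leave finitely many choices for $X$. The other of these two forms satisfies at least $5$ conditions and $F_3$ at least $9$, giving $5+9-3=11$.

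\medskip
So every component other than $L$ has codimension at least $10=\codim L+2$.

\section{General Argument}
\label{general}
Conventions:
\begin{enumerate}
\item varieties are reduced and irreducible;
\item $h_X(e)$ is the codimension of the space of degree $e$ forms vanishing on $X$;
\item the zero locus of the empty list of forms is $\PP^r$.
\end{enumerate}

\subsection{The Hilbert function of a variety with given span}
The next bound is classical; see \cite[Theorem 1.3]{Park}. We include a proof by projection from a point of the variety, a standard device for estimates of this kind (compare \cite{HK}).

\begin{Lem}
\label{hilb}
Let $X$ be a projective variety of dimension $m\geq 1$ over an algebraically closed field, whose linear span has dimension $b$. For $e\geq 1$,
\begin{align*}
h_X(e)\geq\binom{e+m}{m}+(b-m)\binom{e+m-1}{m}\geq 1+be+\binom{e}{2}\sum_{t=1}^{m-1}(b-t).
\end{align*}
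\end{Lem}

\begin{proof}
We may take the ambient space to be $\PP^b$. The first inequality is an equality if $b=m$. If $b>m$, choose coordinates so that $p=[1:0:\cdots:0]$ is a smooth point of $X$, and let $X'\subset\PP^{b-1}$ be the closure of the projection of $X$ from $p$. Then $X'$ spans $\PP^{b-1}$. It has dimension $m$, since otherwise $X$ would be a cone with vertex $p$ and would lie in its tangent $m$-plane at $p$.

Let $R$ be the homogeneous coordinate ring of $X$. The map $R_e\to\mathcal{O}_{X,p}/\mathfrak{m}_p^e$ given by $G\mapsto G/x_0^e$ is surjective, and its target has dimension $\binom{e+m-1}{m}$. Its kernel contains the classes of the forms in $x_1,\ldots,x_b$, which make up a space of dimension $h_{X'}(e)$. So $h_X(e)\geq h_{X'}(e)+\binom{e+m-1}{m}$, and the first inequality follows by induction on $b$.

For the second, keep the terms with $s\leq 2$ in Vandermonde's identities
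\begin{align*}
\binom{e+m}{m}=\sum_{s\geq 0}\binom{e}{s}\binom{m}{s},\qquad \binom{e+m-1}{m}=\sum_{s\geq 1}\binom{e}{s}\binom{m-1}{s-1},
\end{align*}
and note that $\binom{m}{2}+(b-m)(m-1)=\sum_{t=1}^{m-1}(b-t)$.
\end{proof}

\subsection{Counting conditions along one variety}
Let $Y\subset W$ be a closed subvariety and $\Omega$ an algebraic closure of its function field. The generic point of $Y$ gives a tuple $(F_1,\ldots,F_k)$ of forms over $\Omega$, which we call the \emph{generic tuple} of $Y$. Its coefficients generate a field of transcendence degree $\dim Y$ over $K$.

\begin{Lem}
\label{count}
Let $(F_1,\ldots,F_k)$ be the generic tuple of $Y$. Suppose $F_i$ vanishes on an irreducible component $X$ of $V(F_1,\ldots,F_{i-1})\subset\PP^r_\Omega$, which has dimension $m$ and spans a $b$-plane. Then there is a set $J\subset\{1,\ldots,i\}$, containing $i$ and omitting exactly $b-m$ indices, such that
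\begin{align*}
\codim Y\geq\sum_{j\in J}h_X(d_j)-(b+1)(r-b).
\end{align*}
\end{Lem}

\begin{proof}
Let $X_0$ be the span of $X$. Given a variety $X_t\supsetneq X$, some $F_u$ with $u<i$ does not vanish on $X_t$, because $X$ is a component of $V(F_1,\ldots,F_{i-1})$. Let $X_{t+1}$ be a component of $X_t\cap V(F_u)$ containing $X$. Each step lowers the dimension by one and uses a new index $u$. So we reach $X$ after using a set $U$ of $b-m$ indices. Put $J=\{1,\ldots,i\}\setminus U$.

Adjoin to $K$ the $(b+1)(r-b)$ coordinates of $X_0$ in a standard chart of the Grassmannian $\GG(b,r)$, and the coefficients of the $F_u$ with $u\in U$. Let $E$ be the algebraic closure of this field in $\Omega$. Varieties over $E$ stay reduced and irreducible over $\Omega$, so $X_0,X_1,\ldots,X$ are in turn defined over $E$. Thus the forms of degree $d_j$ vanishing on $X$ have a basis with coefficients in $E$. For $j\in J$, the form $F_j$ is given by its $\dim W_{d_j}-h_X(d_j)$ coordinates in this basis. Adjoining these coordinates and the coefficients of $F_{i+1},\ldots,F_k$ to $E$, we obtain a field containing every coefficient of the generic tuple. Counting transcendence degrees gives
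\[
\dim Y\leq(b+1)(r-b)+\dim W-\sum_{j\in J}h_X(d_j).\qedhere
\]
\end{proof}

\section{Comparing with Lines}
\label{curve}

\subsection{Case of lines}
\begin{Lem}
\label{lines}
The locus $L$ is closed and irreducible, of codimension $\sum_{j=1}^k(d_j+1)-2(r-1)$.
\end{Lem}

\begin{proof}
The pairs consisting of a line and a tuple vanishing on it form a vector bundle of rank $\dim W-\sum_j(d_j+1)$ over $\GG(1,r)$, which has dimension $2(r-1)$. The projection to $W$ is proper with image $L$. It is generically finite onto $L$, because the fiber over $(x_2^{d_1},\ldots,x_r^{d_{r-1}},0,\ldots,0)$ is one point.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{main}}
\label{completion}
\begin{proof}
Let $Y\neq L$ be a component of $Z$, with generic tuple $(F_1,\ldots,F_k)$. Since $L\subset Z$ is closed and irreducible, the generic point of $Y$ lies in $Z\setminus L$. So $V(F_1,\ldots,F_k)\subset\PP^r_\Omega$ is positive dimensional and contains no line.

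Let $i\geq 0$ be the least index with
\begin{align*}
\dim V(F_1,\ldots,F_i)\geq k+1-i,
\end{align*}
and put $m=k+1-i$. The inequality holds at $k$, and it fails at $0$ because $r\leq k$, so $1\leq i\leq k$. By minimality, $\dim V(F_1,\ldots,F_{i-1})\leq m$. Hence a component $X$ of $V(F_1,\ldots,F_i)$ of largest dimension has dimension $m$ and is also a component of $V(F_1,\ldots,F_{i-1})$. Let $b$ be the dimension of its span. If $X$ were a line, then $i=k$ and $X\subset V(F_1,\ldots,F_k)$, which is excluded. So $2\leq b\leq r$.

Take $J$ from Lemma \ref{count}. It has $i-(b-m)=k+1-b$ elements. Write $d=d_1$ and $d_j=d+\delta_j$, so that the $\delta_j$ are nondecreasing and $0\leq\delta_j\leq(j-1)\binom{d}{2}$. By Lemma \ref{hilb},
\begin{align}
\label{sum}
\sum_{j\in J}h_X(d_j)\geq(k+1-b)(bd+1)+b\sum_{j\in J}\delta_j+\sum_{t=1}^{m-1}(k+1-b)(b-t)\binom{d}{2}.
\end{align}
Since $J$ contains $i$ and omits at most $b-1$ smaller indices,
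\begin{align}
\label{early}
b\sum_{j\in J}\delta_j\geq\sum_{j\in J}\delta_j+(b-1)\delta_i\geq\delta_1+\cdots+\delta_i.
\end{align}
Since $xy\geq x+y-1$ for positive integers $x$ and $y$, for $1\leq t\leq m-1$ we have
\begin{align}
\label{late}
(k+1-b)(b-t)\binom{d}{2}\geq(k-t)\binom{d}{2}\geq\delta_{k+1-t}.
\end{align}
The indices $k+1-t$ run through $i+1,\ldots,k$. So the last two terms of \eqref{sum} add up to at least $\delta_1+\cdots+\delta_k$. The same sum occurs in $\codim L=k(d+1)+\sum_j\delta_j-2(r-1)$, and Lemma \ref{count} gives
\begin{align*}
\codim Y-\codim L&\geq(k+1-b)(bd+1)-(b+1)(r-b)-k(d+1)+2(r-1)\\
&=(b-1)N,\qquad\text{where }N=1+d(k-r)+(d-1)(r-b).
\end{align*}
This is positive. Hence no component other than $L$ can contain $L$, and $L$ is the unique component of maximal dimension.

It remains to read off the gap. If $k=r$, then $(b-1)N\geq(b-1)(1+r-b)\geq r-1$. If $k>r$, then $N\geq d-1$, so
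\[
(b-1)N\geq N+(b-2)(d-1)=r-1+(d-2)(r-2)+d(k-r).\qedhere
\]
\end{proof}

\section{Application: Degrees of faster growth}
\label{app}
The upper bound on the degrees was used only in \eqref{late}. Without it, the same count gives an estimate in which the span no longer appears. One could also extract this estimate from \cite[Theorem 4.4]{Tseng}.

\begin{Prop}
Let $k=r\geq 2$, let $2\leq d_1\leq\cdots\leq d_r$ be arbitrary, and for $1\leq i\leq r$ put
\begin{align*}
B_i=\binom{d_i+r+1-i}{r+1-i}+\sum_{j<i}\binom{d_j+r-i}{r+1-i}.
\end{align*}
Every component $Y\neq L$ of $Z$ has codimension at least $\min_i B_i$. In particular, the conclusions of Theorem \ref{main} hold whenever $B_i\geq B_r$ for all $i$.
\end{Prop}

\begin{proof}
Take $i,X,m,b,J$ as in Section \ref{completion}, and put $g(e)=\binom{e+m-1}{m}\geq e$. Since $J$ omits $b-m$ indices below $i$, Lemma \ref{hilb} gives
\begin{align*}
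h_X(d_i)\geq\binom{d_i+m}{m}+\sum_{j<i,\ j\notin J}g(d_j).
\end{align*}
For each of the other $r-b$ indices $j\in J$, it gives
\begin{align*}
h_X(d_j)-g(d_j)\geq\binom{d_j+m-1}{m-1}+(b-m)d_j\geq 1+(b-1)d_j\geq b+1.
\end{align*}
Adding these and applying Lemma \ref{count}, we get $\codim Y\geq B_i$. The last assertion follows because $B_r=1+\sum_j d_j=\codim L+r-1$.
\end{proof}

For example, let $d\geq 2$ and $d_j=\binom{d+j-1}{j}=\dim\Sym^jK^d$. These degrees lie outside the range of Theorem \ref{main} once $d,r\geq 3$. The space $\Sym^t(\Sym^iK^d)$ surjects onto $\Sym^{ti}K^d$, and $ti\geq i+t-1$, so
\begin{align*}
\binom{d_i+r+1-i}{r+1-i}=1+\sum_{t=1}^{r+1-i}\dim\Sym^t(\Sym^iK^d)\geq 1+d_i+\cdots+d_r.
\end{align*}
Hence $B_i\geq B_r$ for all $i$, and $L$ is again the unique component of maximal dimension.

\end{document}
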